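# A short proof of the functional inequalities for weighted Gamma distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of F.-Y. Wang's two main theorems on Poincaré, weak Poincaré, super Poincaré and log-Sobolev inequalities for Gamma distributions on the space of finite measures. The key step is a radial contraction of the Gamma distribution onto its conditioning to a ball. It gives a local Poincaré inequality with constant 1 and makes the spectral theory of the Fleming–Viot operator unnecessary. One of Wang's assertions, the spectral gap criterion, is false as printed for general diffusion coefficients. We give counterexamples and prove the criterion with a corrected Hardy constant, which equals the printed one when the coefficient is the identity. All other assertions of the two theorems are proved as stated or with better constants.

## 1. Setting and results

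### 1.1. Setting

Let $E$ be a locally compact Polish space and $\mathbb M$ the space of finite measures on $E$. Fix $\nu\in\mathbb M$ with $\theta=\nu(E)>0$. Let $\gamma_p$ be the law on $(0,\infty)$ with density proportional to $x^{p-1}e^{-x}$, and let $\gamma_0=\delta_0$. Under the *Gamma distribution* $\mathcal G$ on $\mathbb M$, the masses $\eta(A_i)$ of disjoint Borel sets are independent with laws $\gamma_{\nu(A_i)}$. Write $\eta(\phi)=\int\phi\,d\eta$ and
$$S=\eta(E),\qquad \rho=2\sqrt S,\qquad B_N=\{\rho\le N\}.$$

A measurable function $F$ is (extrinsically) *differentiable* if each map $t\mapsto F(\eta+t\delta_x)$ is differentiable on $[0,\infty)$. Its derivative at $t=0$ is denoted by $\nabla F(\eta)(x)$. For $\eta\ne0$, the derivative $\nabla\rho=2/\rho$ has norm 1 in $L^2(\eta)$. For a function $\phi(\eta,x)$, put $D\phi(\eta,x)=\nabla[\phi(\cdot,x)](\eta)(x)$.

Throughout we make the following assumptions from [W].

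**(H)** Each $\mathcal A_\eta$ is a bounded symmetric operator on $L^2(\eta)$, and $\mu=e^V\mathcal G$ is a probability measure. Moreover:

* For each Borel set $A$, the function $\mathcal A_\eta1_A(x)$ is jointly measurable and differentiable in $\eta$. The function $V$ is differentiable.
* $|V|$, $\|\nabla V\|_{L^2(\eta)}$ and $\|D[\mathcal A1_A]\|_{L^2(\eta)}$ are bounded on each $B_N$.
* $\underline a(\rho)\le\mathcal A_\eta\le\bar a(\rho)$ as quadratic forms, where $\underline a,\bar a$ are positive measurable functions, and $\bar a$ and $1/\underline a$ are bounded on bounded sets. (In [W], $\underline a$ and $\bar a$ are the optimal such functions.)

Let $\mathcal C$ consist of the functions $f(\eta(A_1),\dots,\eta(A_n))$ with $f\in C_c^\infty(\mathbb R^n)$ and $(A_i)$ a Borel partition of $E$. Put
$$\Gamma(F,H)=\langle\mathcal A_\eta\nabla F,\nabla H\rangle_{L^2(\eta)},\qquad \Gamma(F)=\Gamma(F,F),\qquad\mathcal E(F)=\mu(\Gamma(F)).$$
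In particular $\underline a(\rho)\le\Gamma(\rho)\le\bar a(\rho)$. Let $\mathcal D$ be the domain of the closure of $(\mathcal E,\mathcal C)$ in $L^2(\mu)$. The number $\operatorname{gap}$ is the largest $\lambda\geq0$ such that $\lambda\operatorname{Var}_\mu\le\mathcal E$ on $\mathcal D$, or equivalently on $\mathcal C$. The generator acts on $\rho$ by
$$L\rho=\frac2\rho\Big[(\nu-\eta)(\mathcal A_\eta1)+\eta\big(D[\mathcal A1]\big)+\eta(\nabla V\,\mathcal A_\eta1)\Big]-\frac4{\rho^3}\,\eta(\mathcal A_\eta1).\tag{1}$$
(In [W, (2.4)], $\rho^3$ is misprinted as $\rho^2$.) Finally, set
$$\psi(r)=\int_0^r\bar a^{-1/2},\qquad K(N)=\exp\Big(\sup_{B_N}V-\inf_{B_N}V\Big)\sup_{0<r\le N}\frac1{\underline a(r)}.$$

### 1.2. Previous results

Wang's main theorem [W, Theorem 2.2] also assumes $\psi(\infty)=\infty$ and $\mu(\|\mathcal A_\eta\|/(1+S))<\infty$. Put $\Phi(N)=(1\vee\frac{N^2}{4\theta})K(N)$ and $\xi(r)=\sup_{\rho=r}L\rho$, and let
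$$\sigma_k^W=\sup_{t\ge k}\int_t^\infty e^{\int_k^r\xi/\underline a}\,dr\int_k^t\frac{e^{-\int_k^r\xi/\underline a}}{\underline a(r)}\,dr .$$
The theorem makes three assertions. The first is that
$$\operatorname{gap}^{-1}\le 2\Phi\big(\psi^{-1}(\psi(k)+32\sigma+1)\big)+32\sigma\tag{2}$$
whenever $k>0$ and $\sigma=\sigma_k^W<\infty$. The other two are parts (b) and (c) of Theorem 1 below, with $2\Phi$ in place of $K$. For the unweighted form, [W, Theorem 2.1] is Theorem 2 below with an unspecified universal constant in place of 9.

Wang's proof relies on the Poincaré inequality for Dirichlet distributions, due to Shimakura [Sh] and Stannat [St]. Last and Picker [LP, Theorem 8.1] recently reproved that inequality by a chaos expansion. Ren and Wang [RW] found the gap of the unweighted form with an added intrinsic derivative. Miclo [Mi] studied the log-Sobolev constant of $\gamma_p$ for small $p$, and we do not aim at the best dependence on $p$. We know of no other proof of [W, Theorem 2.2].

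### 1.3. Results

**Theorem 1.** *Assume (H).*

**(a)** *Suppose $\psi(\infty)=\infty$. Let $k>0$, and let $b$ be locally integrable on $[k,\infty)$ with $L\rho\le b(\rho)\Gamma(\rho)$ on $\{\rho>k\}$. Put*
$$w(r)=e^{\int_k^rb},\qquad \sigma=\sup_{t>k}\int_t^\infty\frac{w(r)}{\underline a(r)}\,dr\int_k^t\frac{dr}{w(r)}.$$
*If $\sigma<\infty$, then*
$$\operatorname{gap}^{-1}\le 2K\big(\psi^{-1}(\psi(k)+\sqrt{8\sigma})\big)+8\sigma .$$
*In particular, (2) holds with this $\sigma$.*

**(b)** *If $\operatorname{supp}\nu$ is infinite, there is no function $\beta:(0,\infty)\to(0,\infty)$ such that*
$$\mu(F^2)\le r\,\mathcal E(F)+\beta(r)\mu(|F|)^2\qquad(r>0,\ F\in\mathcal D).$$

**(c)** *For all $r>0$ and all $F\in\mathcal D$ with $\mu(F)=0$,*
$$\mu(F^2)\le\alpha(r)\mathcal E(F)+r\|F\|_\infty^2,\qquad \alpha(r)=\inf\Big\{K(N):\mu(\rho>N)\le\frac r{1+r}\Big\}.$$

Write $\operatorname{Ent}(F^2)=\mathbb E[F^2\log F^2]-\mathbb E[F^2]\log\mathbb E[F^2]$.

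**Theorem 2.** *Let $\mathcal A=\mathrm{Id}$ and $V=0$. Then $\operatorname{gap}=1$. If $\operatorname{supp}\nu$ is infinite, no super Poincaré inequality holds. If it is finite and $\delta=\min_{x\in\operatorname{supp}\nu}\nu(\{x\})$, then*
$$\operatorname{Ent}_{\mathcal G}(F^2)\le\frac9{1\wedge\delta}\,\mathcal E(F)\qquad(F\in\mathcal D).$$

**The correction.** The constant $\sigma$ differs from $\sigma_k^W$ in two ways. The drift is divided by $\Gamma(\rho)$ rather than by $\underline a$, and the factor $1/\underline a$ stands in the other integral. Section 6 shows that the assertion is false if either change is omitted. For $\mathcal A=\mathrm{Id}$ and any $V$, the choice $b=\xi$ gives $\sigma=\sigma_k^W$.

**What is new.** Besides the correction and the improved constants, the proof is simpler in three places.

* The local inequality comes from a change of variables (Lemma 4). No inequality for Dirichlet distributions is used.
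* The exterior inequality comes from completing a square with one explicit function (Lemma 6). This replaces the mixed eigenvalue problems, the appeal to Hardy's criterion and the smoothing of eigenfunctions in [W]. The pigeonhole choice of an annulus and the Poisson representation of $\mathcal G$ are also avoided.
* The log-Sobolev inequality for small shape parameters comes from one beta–gamma factorization, with no splitting of the half-line.

Beyond calculus and measure theory we use three textbook facts; see [BGL] for the first and third.

**(T)** Under a product measure, the variance is at most the sum of the expected variances in the separate coordinates. The same holds for entropy.

**(BG)** If $X_i\sim\gamma_{p_i}$ are independent with $p_i>0$, their sum $S$ has law $\gamma_{\sum p_i}$ and is independent of $X/S$. For two variables, $X_1/S$ has law $\mathrm{Beta}(p_1,p_2)$.

**(BE)** (Bakry–Émery; used only for the log-Sobolev inequality.) If $e^{-W}dr$ is a probability measure on an open interval and $W''\ge\kappa>0$, then $\operatorname{Ent}(g^2)\le\frac2\kappa\int g'^2e^{-W}dr$ for bounded smooth $g$.

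## 2. Inside a ball

**Lemma 3.** *Let $X_i\sim\gamma_{p_i}$ be independent, with $p_i>0$. If $f\in C^1((0,\infty)^n)$ has bounded gradient, then*
$$\operatorname{Var}f(X)\le\mathbb E\sum_iX_i\,(\partial_if)(X)^2 .$$

*Proof.* This is classical; the argument goes back to Cacoullos [Cac]. By (T) we may take $n=1$. With $h(x)=\int_0^xf'^2$, Cauchy–Schwarz gives $(f(x)-f(y))^2\le(x-y)(h(x)-h(y))$. Averaging over two independent copies of $X$,
$$\operatorname{Var}f(X)\le\operatorname{Cov}(X,h(X))=\mathbb E[(X-p)h(X)]=\mathbb E[Xh'(X)].$$
The last step is integration by parts, using $(x^pe^{-x})'=(p-x)x^{p-1}e^{-x}$. ∎

We transfer this inequality to balls by a contraction, in the spirit of [Caf].

**Lemma 4.** *For $N>0$ and $F\in\mathcal C$,*
$$\inf_c\int_{B_N}(F-c)^2\,d\mathcal G\le\int_{B_N}\|\nabla F\|_{L^2(\eta)}^2\,d\mathcal G.\tag{3}$$
*Consequently,*
$$\inf_c\int_{B_N}(F-c)^2\,d\mu\le K(N)\,\mathcal E(F)\qquad(F\in\mathcal D).\tag{4}$$

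*Proof.* Write $F=f(X)$ with $X_i=\eta(A_i)$, discarding the cells with $\nu(A_i)=0$. Then $\|\nabla F\|^2_{L^2(\eta)}=\sum_iX_i(\partial_if)(X)^2$ almost surely.

Let $P$ be the distribution function of $\gamma_\theta$, and let $R=N^2/4$. For $x\in(0,\infty)^n$ and $s=\sum_ix_i$, define $\tau=\tau(s)$ and $T$ by
$$P(\tau(s))=P(R)P(s),\qquad T(x)=\frac{\tau(s)}s\,x .$$
The function $\tau$ is smooth and increasing, and $\tau(s)\le s$. The variable $\tau(S)$ has the law of $S$ conditioned on $S\le R$. By (BG), $T(X)$ therefore has the law of $X$ conditioned on $B_N$.

The function
$$Q(s)=\frac{P(s)}{sP'(s)}=\int_0^1u^{\theta-1}e^{s(1-u)}\,du$$
is increasing. Logarithmic differentiation of the definition of $\tau$ gives
$$\kappa:=\frac{s\tau'}{\tau}=\frac{Q(\tau)}{Q(s)}\in(0,1].$$
Put $\phi_i=(\partial_if)(T(x))$ and $\bar\phi=\sum_ix_i\phi_i/s$. Then $\partial_i(f\circ T)=\frac\tau s\big(\phi_i-(1-\kappa)\bar\phi\big)$, which is bounded, and
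$$\sum_ix_i\big(\partial_i(f\circ T)\big)^2=\frac{\tau^2}{s^2}\Big(\sum_ix_i\phi_i^2-(1-\kappa^2)s\bar\phi^2\Big)\le\sum_iT_i(x)\,\phi_i^2 .$$
So Lemma 3, applied to $f\circ T$, gives (3).

Bounding $e^V$ above and below on $B_N$, and using $\Gamma(F)\ge\underline a(\rho)\|\nabla F\|_{L^2(\eta)}^2$, gives (4) on $\mathcal C$. It extends to $\mathcal D$ by continuity. ∎

## 3. Outside a ball

We use functions $H=F\,h(\rho)$, where $F$ lies in the algebra $\mathcal C+\mathbb R$ and $h$ is absolutely continuous with compact support in $(0,\infty)$. Since $\rho$ has a locally bounded density on $(0,\infty)$, the derivative $\nabla H=h(\rho)\nabla F+Fh'(\rho)\nabla\rho$ is defined almost everywhere, and $h'(\rho)$ is integrable.

The next lemma only confirms that (1) is the generator applied to $\rho$. It is known [W, §3], and we include a direct proof.

**Lemma 5.** *For such $H$, we have $\mu(\Gamma(H,\rho))=-\mu(H\,L\rho)$.*

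*Proof.* We have the Mecke identity (compare [HKPR])
$$\iint\phi(\eta,x)\,\eta(dx)\,\mathcal G(d\eta)=\iint\!\int_0^\infty\phi(\eta+t\delta_x,x)\,e^{-t}\,dt\,\nu(dx)\,\mathcal G(d\eta).\tag{5}$$
Indeed, for $\phi=f(\eta(A_1),\dots,\eta(A_n))1_{A_i}(x)$, with $(A_j)$ a partition, it is the identity $y\,\gamma_p(dy)=p\,(\gamma_p*\gamma_1)(dy)$ with $p=\nu(A_i)$. The monotone class theorem extends it to all nonnegative or integrable $\phi$.

Take $\phi(\eta,x)=e^VH\,\frac2\rho\,\mathcal A_\eta1(x)$. By (H), $\phi$ and $D\phi$ are integrable for $\eta(dx)\mathcal G(d\eta)$. The measure $\eta+t\delta_x$ has mass at least $t$ at $x$. Hence (H) also shows that the $t$-derivatives of $V(\eta+t\delta_x)$ and $\mathcal A_{\eta+t\delta_x}1(x)$ are $O(t^{-1/2})$ on bounded intervals.

Thus $e^{-t}\phi(\eta+t\delta_x,x)$ is absolutely continuous in $t\geq0$ and vanishes for large $t$. Its derivative is $e^{-t}(D\phi-\phi)(\eta+t\delta_x,x)$. Applying (5) to $D\phi-\phi$ gives
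$$\int\big[\eta(D\phi)-\eta(\phi)+\nu(\phi)\big]\,d\mathcal G=0 .$$
By the product rule and (1), the integrand is $e^V\big(\Gamma(H,\rho)+H\,L\rho\big)$. ∎

The next proof combines the Lyapunov function argument of [BBCG] with the Riccati substitution behind Hille's non-oscillation criterion [Hi].

**Lemma 6.** *In the situation of Theorem 1(a), let $H=F\,h(\rho)$, where $F\in\mathcal C+\mathbb R$ and $h$ is Lipschitz with compact support in $(k,\infty)$. Then*
$$\mu(H^2)\le4\sigma\,\mu(\Gamma(H)).$$

*Proof.* For $r>k$ put
$$I(r)=\int_k^r\frac1w,\qquad J(r)=\int_r^\infty\frac w{\underline a},\qquad z=\frac J{4\sigma}+\frac1{4I},\qquad g=\frac zw .$$
Since $IJ\le\sigma$, we have $0<z\le1/(2I)$. Hence, almost everywhere,
$$g'+bg+g^2=\frac{z'}w+\frac{z^2}{w^2}=-\frac1{4\sigma\underline a}-\frac1{4I^2w^2}+\frac{z^2}{w^2}\le-\frac1{4\sigma\underline a}.$$
Evaluate $g$ and $g'$ at $\rho$. As $g>0$, $L\rho\le b(\rho)\Gamma(\rho)$ and $\Gamma(\rho)\ge\underline a(\rho)$, we obtain
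$$g\,L\rho+(g'+g^2)\Gamma(\rho)\le-\frac1{4\sigma}\qquad\text{a.e. on }\{\rho>k\}.\tag{6}$$
The quadratic form of $\mathcal A_\eta$ is nonnegative at $\nabla H-Hg\nabla\rho$, so
$$\Gamma(H)\ge2Hg\,\Gamma(H,\rho)-H^2g^2\Gamma(\rho)=\Gamma(H^2g,\rho)-H^2(g'+g^2)\Gamma(\rho).$$
Integrate, apply Lemma 5 to $H^2g=F^2\cdot(h^2g)(\rho)$, and use (6). ∎

## 4. Proof of Theorem 1

**(a)** Let $\ell=\sqrt{8\sigma}$ and $N=\psi^{-1}(\psi(k)+\ell)$. Take a function in $\mathcal C$, subtract its $\mu$-mean over $B_N$, and call the result $F$. The cutoff
$$h_n=\min\Big\{1,\ \frac{(\psi-\psi(k)-1/n)^+}\ell,\ \frac{(n-\psi)^+}\ell\Big\}$$
is Lipschitz with compact support in $(k,\infty)$. Since $\Gamma(\psi(\rho))\le1$, we have $\Gamma(h_n(\rho))\le\ell^{-2}$. Moreover $h_n(\rho)=1$ on
$$U_n=\{\psi(N)+1/n<\psi(\rho)<n-\ell\}.$$
Therefore $\Gamma(Fh_n(\rho))\le2\Gamma(F)+2\ell^{-2}F^21_{U_n^c}$, and Lemma 6 gives
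$$\mu(F^21_{U_n})\le8\sigma\,\mathcal E(F)+\mu(F^21_{U_n^c}).$$
The sets $U_n$ increase to $B_N^c$. Let $n\to\infty$, add $\mu(F^21_{B_N})$ to both sides, and use (4):
$$\operatorname{Var}_\mu F\le\mu(F^2)\le8\sigma\,\mathcal E(F)+2\mu(F^21_{B_N})\le\big(8\sigma+2K(N)\big)\mathcal E(F).$$
This implies (2), because $K$ is nondecreasing, $K\le\Phi$ and $\sqrt{8\sigma}\le32\sigma+1$.

**(b)** As in [W], we test on the mass of a small set. Since $\operatorname{supp}\nu$ is infinite, there are arbitrarily many disjoint open sets of positive measure. So there are sets $A$ with $p=\nu(A)\in(0,\theta)$ arbitrarily small.

Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,1]$, and let $F=\eta(A)\chi(S)\in\mathcal C$. Below, $c,C>0$ denote constants independent of $A$. From $\nabla F=\chi(S)1_A+\eta(A)\chi'(S)$ we get
$$|F|+\|\nabla F\|_{L^2(\eta)}^2\le C\eta(A),$$
and $\eta(A)$ has $\mathcal G$-mean $p$. By (BG),
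$$\mathcal G(F^2)=\frac{p(p+1)}{\theta(\theta+1)}\,\mathcal G\big(S^2\chi(S)^2\big)\ge cp .$$
These functions $F$ are all supported in one ball, on which $V$ and $\|\mathcal A_\eta\|$ are bounded. Thus $\mu(F^2)\ge cp$, $\mathcal E(F)\le Cp$ and $\mu(|F|)\le Cp$. A super Poincaré inequality would give $c\le Cr+C^2\beta(r)p$. Letting $p\to0$ and then $r\to0$ gives a contradiction.

**(c)** This is the usual passage from local to weak Poincaré inequalities [RöW]. Suppose $\varepsilon=\mu(B_N^c)\le r/(1+r)$. Since $\mu(F)=0$, we have $|\mu(F1_{B_N})|\le\varepsilon\|F\|_\infty$. By (4),
$$\mu(F^2)\le K(N)\mathcal E(F)+\frac{\mu(F1_{B_N})^2}{1-\varepsilon}+\varepsilon\|F\|_\infty^2\le K(N)\mathcal E(F)+\frac\varepsilon{1-\varepsilon}\|F\|_\infty^2 .$$
Here $\varepsilon/(1-\varepsilon)\le r$. Take the infimum over $N$. ∎

## 5. Proof of Theorem 2

Lemma 3 gives $\operatorname{gap}\ge1$. With $\chi$ as above, both the variance and the energy of $S\chi(S/n)$ tend to $\theta$, so $\operatorname{gap}=1$. The second assertion is a case of Theorem 1(b).

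If $\operatorname{supp}\nu=\{x_1,\dots,x_n\}$, then $\eta=\sum_iX_i\delta_{x_i}$ with independent $X_i\sim\gamma_{\nu(\{x_i\})}$. By (T), and Fatou's lemma to pass from $\mathcal C$ to $\mathcal D$, it suffices to prove
$$\operatorname{Ent}\big(f(X)^2\big)\le\frac9{1\wedge p}\,\mathbb E[Xf'(X)^2]\qquad(X\sim\gamma_p,\ f\in C_c^\infty(\mathbb R)).\tag{7}$$

For $p\ge\frac12$, the variable $2\sqrt X$ has density proportional to $r^{2p-1}e^{-r^2/4}$. So (BE) applies with $\kappa=\frac12$ and gives (7) with constant 4.

Now let $p<\frac12$. Take $Z\sim\gamma_{1/2}$ independent of $X$. By (BG), $X=UY$, where $Y=X+Z\sim\gamma_{p+1/2}$ and $U\sim\mathrm{Beta}(p,\frac12)$ are independent.

Let $g\in C^1[0,1]$ with $M=\max|g|>0$. The function $t^2\log t^2-t^2+1$ and its derivative vanish at 1, and its second derivative is at most 4 on $(0,1]$. It is therefore at most $2(1-t)^2$ on $[0,1]$. With Cauchy–Schwarz this gives
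$$\begin{aligned}\operatorname{Ent}\big(g(U)^2\big)&\le\mathbb E\Big[g^2\log\frac{g^2}{M^2}-g^2+M^2\Big]\le2\,\mathbb E\big[(M-|g|)^2\big]\le2\Big(\int_0^1|g'|\Big)^2\\&\le2\,\mathrm B(p,\tfrac12)\,\mathrm B(1-p,\tfrac12)\,\mathbb E\big[U(1-U)g'(U)^2\big].\end{aligned}$$
Here $\mathrm B$ is the Beta function. The last constant is at most $4\pi/p$, since $\mathrm B(p,\frac12)=\frac{p+1/2}p\mathrm B(p+1,\frac12)\le\frac2p$ and $\mathrm B(1-p,\frac12)\le\mathrm B(\frac12,\frac12)=\pi$.

Apply (T) to $f(UY)^2$, using this bound in $U$ and the first case in $Y$. Since $U(1-U)Y^2=XZ$, $\ U^2Y\le X$ and $\mathbb EZ=\frac12$,
$$\operatorname{Ent}\big(f(X)^2\big)\le\frac{4\pi}p\,\mathbb E[XZf'(X)^2]+4\,\mathbb E[Xf'(X)^2]=\Big(\frac{2\pi}p+4\Big)\mathbb E[Xf'(X)^2].$$
As $2\pi+4p<9$, this proves (7). ∎

## 6. The printed criterion and its correction

Nothing in this section is used in the proofs above.

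### 6.1. Cases in which the printed bound follows

Suppose $\Gamma(\rho)=\underline a(\rho)$, as happens for $\mathcal A_\eta=a(\rho)\mathrm{Id}$ and any $V$. Then $b=\xi/\underline a$ is admissible. If $\underline a$ is also nondecreasing on $[k,\infty)$, then
$$\int_t^\infty\frac w{\underline a}\int_k^t\frac1w\le\frac1{\underline a(t)}\int_t^\infty w\int_k^t\frac1w\le\int_t^\infty w\int_k^t\frac1{\underline aw}.$$
So $\sigma\le\sigma_k^W$, and the printed bound follows from Theorem 1(a).

More generally, our proof uses $\sigma$ only through (6), and only on bounded intervals. For $g=u'/u$ with $u>0$, inequality (6) reads $L(u\circ\rho)\le-(u\circ\rho)/(4\sigma)$. This is the comparison that the argument in [W] needs for its eigenfunctions. Whenever that comparison is valid with $\sigma=\sigma_k^W$, our proof gives the printed bound too.

### 6.2. Two counterexamples

Let $\operatorname{supp}\nu$ be infinite. Let $a\ge1$ and $v$ be smooth on $[0,\infty)$, with $a=1$ and $v$ constant near 0, and with $a(r)=O(r)$ at infinity. Take $V=v(\rho)$ and either
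$$\text{(i)}\quad\mathcal A_\eta\phi=\phi+(a(\rho)-1)\frac{\eta(\phi)}S\qquad\text{or}\qquad\text{(ii)}\quad\mathcal A_\eta\phi=a(\rho)\phi .$$
In both cases $\bar a=a$, while $\underline a=1$ in (i) and $\underline a=a$ in (ii).

Under $\mu$, the density $q(r)$ of $\rho$ is proportional to $r^{2\theta-1}e^{v(r)-r^2/4}$. By choosing $v$ we can make $\mu$ a probability measure with $q$ proportional on $[2,\infty)$ to any given smooth positive integrable function. Then (H) and the two additional assumptions in §1.2 hold. Since $\mathcal A_\eta1=a(\rho)$, formula (1) gives
$$\Gamma(\rho)=a(\rho),\qquad L\rho=\frac{(aq)'}q(\rho),\qquad\mathcal E(f(\rho))=\int f'^2aq\,dr.\tag{8}$$

**Example 1: the drift cannot be divided by $\underline a$.** Take (i), with $a(r)=r$ and $q(r)=cr^{-2}$ for $r\ge2$. There $\xi=-1$ and $\underline a=1$. Hence $\sigma_k^W=1$ for $k\ge2$, wherever the factor $1/\underline a$ is placed.

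For $0\ne f\in C_c^\infty(1,2)$ and $F_n=f(\rho/n)$ with $n\geq2$, there is $c_1>0$ with
$$\mu(F_n^2)=c_1/n,\qquad\mu(F_n)^2=O(n^{-2}),\qquad\mathcal E(F_n)=O(n^{-2}).$$
So $\operatorname{gap}=0$. This contradicts Theorem 2.2(1) and Corollary 2.4 of [W] as printed.

**Example 2: the factor $1/\underline a$ must be moved.** Take (ii), with $a(r)=1+r\omega(r)$. Here $\omega$ is smooth and 4-periodic, $0\le\omega\le1$, $\omega=0$ on $[-\frac12,\frac12]$, and $\omega=1$ on $[1,3]$. Let $q=ce^{-r}/a^2$ for $r\ge2$. Now $\Gamma(\rho)=\underline a(\rho)$, and $e^{\int_k^r\xi/\underline a}$ is proportional to $aq$. So for $k\ge2$,
$$\sigma_k^W=\sup_{t\ge k}\int_t^\infty\frac{e^{-r}}{a(r)}\,dr\int_k^te^r\,dr\le1 .$$

Choose $f\in C_c^\infty(-2,2)$ with $f=1$ on $[-1,1]$, and put $F_n=f(\rho-4n)$. We have $a=1$ on $[4n-\frac12,4n+\frac12]$, and $a(r)\ge4n-1$ wherever $f'(r-4n)\ne0$. Hence, for some $c_1>0$,
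$$\mu(F_n^2)\ge c_1e^{-4n},\qquad\mu(F_n)^2=O(e^{-8n}),\qquad\mathcal E(F_n)=O(e^{-4n}/n).$$
Again $\operatorname{gap}=0$.

Reading the misprint in [W, (2.4)] literally only lowers $\xi$ on $[1,\infty)$, and hence lowers $\sigma_k^W$ for $k\geq1$. Both examples therefore apply to that reading as well.

### 6.3. The corrected condition is necessary in the radial case

This is Muckenhoupt's test function argument [Mu]. Let $\mathcal A_\eta=a(\rho)\mathrm{Id}$ and $V=v(\rho)$ with $a,v\in C^1$, and assume (H) and $\psi(\infty)=\infty$. Formula (8) still holds, so we may take $b=(aq)'/(aq)$. Since $\sigma$ is unchanged when $w$ is multiplied by a constant, we may also take $w=aq$. Then $J(t)=\mu(\rho\ge t)$.

The function $F=I((\rho\vee k)\wedge t)$ belongs to $\mathcal D$, as one sees by multiplying by $1\wedge(n-\psi(\rho))^+$ and mollifying. It satisfies
$$\mathcal E(F)=I(t),\qquad\operatorname{Var}_\mu F\ge\mu(B_k)\,J(t)\,I(t)^2 .$$
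Thus $\operatorname{gap}\cdot\mu(B_k)\,I(t)J(t)\le1$ for all $t>k$. Together with Theorem 1(a), this shows that $\operatorname{gap}>0$ if and only if $\sigma<\infty$.
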